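\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\HA}{H^2_{\mathcal A}}

\begin{document}

\title[Failure of rational dilation for constrained algebras]{A short
proof that rational dilation fails for constrained algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a function algebra, the rational dilation problem asks whether
contractive representations must be completely contractive.  Let $B$
be a finite Blaschke product with at least two zeros.  Dritschel and
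Undrakh gave a negative answer for $\C+BA(\D)$ and, under a condition
on the zeros of $B$, for the subalgebra generated by $B$ and $zB$.  We
give a short and elementary proof.  The representation is finite
dimensional, and is obtained by writing down a norm on a quotient of a
Hardy space, without test functions or cone separation.  The argument
needs no condition on the zeros, and covers every closed algebra
between these two.  In particular, rational dilation fails on all of
the associated distinguished varieties.
\end{abstract}

\maketitle

\section{Introduction}

Sz.-Nagy's theorem of 1953 accounts for von~Neumann's inequality by
dilating a Hilbert space contraction to a unitary operator~\cite{SzN}.
Ten years later And\^o did the same for commuting pairs~\cite{Ando}.
One would like to know over which other sets the inequality comes from
a dilation.

A compact set $X\subset\C^n$ is a \emph{spectral set} for a commuting
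tuple $T$ on a Hilbert space $\mathcal H$ if it contains the joint
spectrum of $T$, and $\|r(T)\|\le\sup_X|r|$ whenever $r$ is a quotient
of polynomials whose denominator has no zero on $X$.

\begin{problem*}[Rational dilation]
Given that $X$ is a spectral set for $T$, must there be a commuting
normal tuple $W$ on a larger Hilbert space, with spectrum in the
\v{S}ilov boundary of $X$, such that
$r(T)=P_{\mathcal H}\,r(W)|_{\mathcal H}$ for all such $r$?
\end{problem*}

If $W$ exists, the inequality persists for matrix valued $r$, and
Arveson proved the converse~\cite{Arv}.  A counterexample therefore
amounts to a representation $\pi$ of a function algebra which is
contractive but not completely contractive.  Our representations are
unital homomorphisms.  For a $2\times2$ matrix function $F=(f_{ij})$ we
write $\pi^{(2)}(F)=(\pi(f_{ij}))$, and call $\pi$
\emph{$2$-contractive} if $\|\pi^{(2)}(F)\|\le\|F\|_\infty$ for all $F$.

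The answer is positive for an annulus~\cite{Agler}.  It is negative
for the tridisk~\cite{Par} and for triply connected
domains~\cite{AHR,DM}, and a counterexample of Parrott's type was
recently found for the tetrablock~\cite{MR}.  Dritschel, Jury and
McCullough~\cite{DJM} gave a negative answer for the Neil parabola,
whose algebra is the subalgebra $\C+z^2A(\D)$ of the disk algebra.
Dritschel and Undrakh~\cite{DU} then replaced $z^2$ by a Blaschke
product $B$ with $N\ge2$ zeros, counted with multiplicity, and studied
\[
  \cA_B=\C+BA(\D)
\]
together with its closed unital subalgebra $\cA_B^0$ generated by $B$
and $zB$.  Their main result \cite[Theorem~8.8 and Corollary~8.9]{DU}
is that $\cA_B$ has a contractive representation which is not
$2$-contractive, and that $\cA_B^0$ has one provided $B$ has at least
two distinct zeros and all multiplicities are equal.  Rational dilation
consequently fails on the corresponding varieties.  They suggested that
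the proviso should be unnecessary.

Their proof follows the route of \cite{DM,DP,DJM}.  It describes test
functions by means of extreme Herglotz measures, shows by an analysis
of matrix valued measures that a certain kernel lies outside the cone
which the test functions generate, and obtains the representation by
separation and a GNS construction.

Here we construct a contractive representation which is not
$2$-contractive for every $B$ with $N\ge2$ and every closed algebra
between $\cA_B^0$ and $\cA_B$ (Theorem~\ref{thm:main}).  This recovers
the result of~\cite{DU} and removes the proviso.  The intermediate
assertion of~\cite{DU} about a cone is bypassed rather than reproved.
Only basic facts about the Hardy space $H^2$ are assumed.

The idea is as follows.  We find a $2\times2$ inner function $\Phi$ and
an orthogonal projection which fixes the constant vectors and the rows
of $\Phi$.  Multiplication by a \emph{scalar} function of norm at most
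one vanishing at the zeros of $B$, followed by this projection, turns
out to have norm at most some $c<1$.  The gap leaves room to renorm so
that the constant vectors become slightly shorter while scalar
functions remain contractive.  Since $\Phi$ sends the constant vectors
to its own rows, it then has norm greater than one.

Some ingredients are borrowed.  The shape of $\Phi$, a constant unitary
between two diagonal inner functions, comes from \cite{DJM,DU}, as does
the device of representing the algebra on $\C^2$ valued functions and
testing on the constants.  The reduction of contractivity to a maximal
ideal by a M\"obius map is standard (see, for example,~\cite{Meyer}),
and renorming by a telescoping sum is in the spirit of
Rota~\cite{Rota}.

Section~\ref{sec:alg} records elementary properties of the algebras.
Section~\ref{sec:eta} selects the Blaschke product from which $\Phi$ is
built, and Section~\ref{sec:gap} proves the bound $c<1$.  The
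representation is constructed in Section~\ref{sec:rep}, and we close
with some examples.

\section{Constrained algebras and their varieties}
\label{sec:alg}

Fix a finite Blaschke product $B$ with $N\ge2$ zeros, one of its zeros
$\alpha$, and a closed algebra $\cA$ with
\[
  \cA_B^0\subseteq\cA\subseteq\cA_B .
\]
The main examples, besides $\cA_B$, are the closed unital algebras
generated by the components of
\[
  \gamma_n=(B,zB,\dots,z^{n-1}B),\qquad 2\le n\le N .
\]
The sets $\gamma_2(\overline\D)$ and $\gamma_N(\overline\D)$ are the
distinguished varieties called $\mathcal N_B$ and $\mathcal V_B$
in~\cite{DU}.

Put $\cI=\{f\in\cA:f(\alpha)=0\}$, so that $\cI\subseteq BA(\D)$.
Functions in $H^2$ are identified with their boundary values on $\T$.
A bar over a function or a space of functions always denotes complex
conjugation on $\T$.

\begin{lemma}\label{lem:alg}
The algebra $\cA$ has the following properties.
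\begin{enumerate}[(i)]
\item $B^NA(\D)\subseteq\cA$.
\item If $f\in\cA$, $f(\alpha)\ne0$, $g\in A(\D)$ and $fg\in\cA$, then
$g\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to an irrelevant unimodular constant, $B=p/q$, where
$p=\prod(z-\alpha_k)=\sum p_jz^j$ and
$q=\prod(1-\overline{\alpha_k}z)=\sum q_jz^j$.  Thus
$\sum_{j=0}^N(p_j-q_jB)z^j=0$.  The leading coefficient $1-q_NB$ is
invertible in $\cA$ because $|q_N|<1$.  Hence
$E=\cA+z\cA+\dots+z^{N-1}\cA$ is invariant under multiplication by $z$,
and so contains all polynomials.  As $B^Nz^j=B^{N-j}(zB)^j$, we have
$B^NE\subseteq\cA$, and (i) follows on taking limits.

In (ii) we may suppose $f=1-\psi$ with $\psi\in\cI$.  Then
$g=(1+\psi+\dots+\psi^{N-1})fg+\psi^Ng$, which is in $\cA$ by~(i).
\end{proof}

Define $\HA=\cA+B^NH^2$.  This space is invariant under multiplication
by $\cA$, and is closed because $B^NH^2$ is closed and of finite
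codimension in $H^2$.  Moreover,
\begin{equation}\label{eq:HA}
  \HA\cap A(\D)=\cA,\qquad \HA\subseteq\C+BH^2,\qquad
  z\notin\C+BH^2 .
\end{equation}
The first statement follows from Lemma~\ref{lem:alg}(i), and the last
from $N\ge2$.

\section{A Blaschke product of least degree}
\label{sec:eta}

For $\cA=\cA_B$ the next lemma holds with $\eta=z$.  In general we
choose $\eta$ by minimizing its degree.  Blaschke products may carry a
unimodular constant factor, and may have degree zero.

\begin{lemma}\label{lem:eta}
There is a finite Blaschke product $\eta$ with
\begin{equation}\label{eq:eta}
  \eta\notin\cA,\qquad B\eta\in\cA,\qquad zB\eta\in\cA,
\end{equation}
such that $h$ is constant whenever $h$, $B\eta\bar h$ and
$zB\eta\bar h$ all belong to $\HA$.
\end{lemma}

\begin{proof}
Some products $z^iB^j$ lie outside $\cA$, for instance $z$, and all of
these have $j<N$.  One with $j$ maximal satisfies~\eqref{eq:eta}.  So
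we may let $\eta$ be a finite Blaschke product of least degree $d$
satisfying~\eqref{eq:eta}.  On $\T$, write $\eta=z^d\bar u/u$, where
$u$ is a polynomial of degree at most $d$ with no zeros in
$\overline\D$.

Suppose that $h$, $k=B\eta\bar h$ and $zk$ are in $\HA$.  Since
$k-k(\alpha)\in BH^2$, we have $k(\alpha)z\in\C+BH^2$, and so
$k(\alpha)=0$ by~\eqref{eq:HA}.  Thus $\eta\bar h\in H^2$.  Now both
$uh$ and $z^d\,\overline{uh}=u\eta\bar h$ are in $H^2$, so both are
polynomials of degree at most $d$.  In particular $h$ and $\eta\bar h$
are in $A(\D)$, and therefore $h,k,zk\in\cA$.

Assume that $h$ is not constant, and let $\lambda$ be any boundary
point of $h(\overline\D)$.  By the open mapping theorem, $h-\lambda$
has a zero on $\T$ and none in $\D$.  Hence
$u(h-\lambda)=C\prod_{i=1}^d(1-\overline{\beta_i}z)$ with all
$|\beta_i|\le1$ and some $|\beta_i|=1$.  The function
\[
  \eta_\lambda:=\eta\,\frac{\bar h-\bar\lambda}{h-\lambda}
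  =\frac{\overline C}{C}\prod_{i=1}^d
  \frac{z-\beta_i}{1-\overline{\beta_i}z}
\]
is a Blaschke product of degree less than $d$, since a factor with
$|\beta_i|=1$ is constant.  Both
$(h-\lambda)B\eta_\lambda=k-\bar\lambda B\eta$ and
$(h-\lambda)zB\eta_\lambda=zk-\bar\lambda zB\eta$ are in $\cA$, so
$B\eta_\lambda,zB\eta_\lambda\in\cA$ by Lemma~\ref{lem:alg}(ii).  The
minimality of $d$ forces $\eta_\lambda\in\cA$, whence
\[
  \eta\bar h-\bar\lambda\eta=(h-\lambda)\eta_\lambda\in\cA .
\]
Subtracting this relation for two different boundary points $\lambda$
gives $\eta\in\cA$, a contradiction.
\end{proof}

\section{A strict bound for scalar functions}
\label{sec:gap}

With $\eta$ as in Lemma~\ref{lem:eta}, set
\begin{equation}\label{eq:Phi}
  \Phi=\frac{B}{\sqrt2}
  \begin{pmatrix}1&\eta\\ z&-z\eta\end{pmatrix}.
\end{equation}
The entries of $\Phi$ lie in $\cI$, and $\Phi$ is unitary on $\T$, so
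$\|\Phi\|_\infty=1$.

Let $L^2_2$ and $H^2_2$ consist of the row vectors $(h_1,h_2)$ with
entries in $L^2(\T)$ and $H^2$, respectively, with Lebesgue measure
normalized.  Consider the closed subspaces of $L^2_2$ given by
\[
  \cM=\HA\oplus\HA,\qquad
  \cL=\{\bar k\,\Phi:k\in\cM\},\qquad \cK=\cL^\perp .
\]
Since $\cL$ is invariant under multiplication by $\bar f$ for
$f\in\cA$, the space $\cK$ is invariant under $\cA$, as is $\cM$.

For $k\in\cM$ we have $k\Phi^t\in\cM$ and
$\bar k=\overline{k\Phi^t}\,\Phi$, so $\overline\cM\subseteq\cL$.  Thus
$\cL$ contains the constant vectors $e_1=(1,0)$ and $e_2=(0,1)$, as
well as the rows $e_1\Phi$ and $e_2\Phi$ of $\Phi$.  Also, every entry
of $\Phi$ divides $zB\eta$, so
$B^{-N}\overline{H^2_2}\subseteq\overline\cM\subseteq\cL\subseteq
zB\eta\,\overline{H^2_2}$.  Taking orthogonal complements yields
\begin{equation}\label{eq:K}
  z^2B\eta H^2_2\subseteq\cK\subseteq B^{-N}H^2_2 .
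\end{equation}

\begin{lemma}\label{lem:int}
If $g\in\cM\cap\cL$ and $g(\alpha)=0$, then
$g=B\,(a+bz,\ \eta(a-bz))$ for some $a,b\in\C$.
\end{lemma}

\begin{proof}
As $g\in\cL$, there are $k_1,k_2\in\HA$ with
\[
  g_1=B(\bar k_1+z\bar k_2),\qquad g_2=B\eta(\bar k_1-z\bar k_2).
\]
The function $g_1/B$ is in $H^2$ and has no Fourier coefficients of
index above $1$, so it equals some $a+bz$.  The vector
$B\,(a+bz,\ \eta(a-bz))$ is a linear combination of the rows of $\Phi$,
and so satisfies the hypotheses.  After subtracting it from $g$, we
need only show that $g_1=0$ implies $g_2=0$.  But if $g_1=0$, then
$B\eta\bar g_2=2k_1$ and $zB\eta\bar g_2=-2k_2$.  By
Lemma~\ref{lem:eta}, $g_2$ is constant, and it vanishes at $\alpha$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $c\in(0,1)$ such that $\|P_\cL(\psi h)\|\le c\|h\|$ for all
$h\in\cM$ and all $\psi\in\cI$ with $\|\psi\|_\infty\le1$.
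\end{lemma}

\begin{proof}
Otherwise there are unit vectors $h^{(n)}\in\cM$ and functions
$B\varphi_n$ in the unit ball of $\cI$ with
$\|P_\cL(B\varphi_nh^{(n)})\|\to1$.  Pass to a subsequence along which
$h^{(n)}\to h\in\cM$ weakly and $\varphi_n\to\varphi$ locally uniformly
on $\D$, where $\|\varphi\|_\infty\le1$.  The vectors
$B\varphi_nh^{(n)}\in\cM$ are bounded in norm and converge pointwise on
$\D$, hence weakly, to $g=B\varphi h$.  So $g\in\cM$.
By~\eqref{eq:K}, $P_\cL$ has finite rank on $H^2_2$, and therefore
\[
  1=\|P_\cL g\|\le\|g\|\le\|h\|\le1 .
\]
It follows that $g\in\cL$.  It also follows that $|\varphi|=1$ almost
everywhere on $\T$, because $h$ is nonzero almost everywhere.
Lemma~\ref{lem:int} now gives
\[
  \varphi h_1=a+bz,\qquad \varphi h_2=\eta(a-bz),\qquad
  (a,b)\ne(0,0).
\]
The function $h_1=(a+bz)\bar\varphi$ is in $\HA$ and has no Fourier
coefficients of index above $1$, so by~\eqref{eq:HA} it is a nonzero
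constant.  Then $|a+bz|$ is constant on $\T$, which means that $ab=0$.
Hence $h_2=\pm h_1\eta$, and $\eta\in\HA\cap A(\D)=\cA$, contrary
to~\eqref{eq:eta}.
\end{proof}

\section{A contractive representation which is not $2$-contractive}
\label{sec:rep}

\begin{theorem}\label{thm:main}
Let $B$ be a finite Blaschke product with at least two zeros, counted
with multiplicity, and let $\cA$ be a closed algebra with
$\cA_B^0\subseteq\cA\subseteq\cA_B$.  Then $\cA$ has a contractive
unital representation on a finite dimensional Hilbert space which is
not $2$-contractive, and so not completely contractive.
\end{theorem}

\begin{proof}
For $-N\le j\le N$ and $h\in\cM$, put
\[
  \cK_j=\cK\cap B^jH^2_2,\qquad d_j(h)=\operatorname{dist}(h,\cK_j).
\]
The spaces $\cK_j$ decrease with $j$ and are invariant under $\cA$.
By~\eqref{eq:K},
\begin{equation}\label{eq:ends}
  \cK_{-N}=\cK\qquad\text{and}\qquad
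  z^2B^N\eta H^2_2\subseteq\cK_N\subseteq B^NH^2_2\subseteq\cM .
\end{equation}
If $\psi\in\cI$ and $\|\psi\|_\infty\le1$, then
\begin{equation}\label{eq:cycle}
  d_{j+1}(\psi h)\le d_j(h)\quad(-N\le j<N),\qquad
  d_{-N}(\psi h)\le c\,d_N(h).
\end{equation}
The first inequality holds because $\psi\cK_j\subseteq\cK_{j+1}$.  For
the second, Lemma~\ref{lem:gap} gives
$d_{-N}(\psi h)=\|P_\cL(\psi(h-g))\|\le c\|h-g\|$ for each $g\in\cK_N$.

Elements of $\cK_N$ vanish at $\alpha$, so the usual bound for point
evaluation on $H^2$ gives $(1-|\alpha|^2)|h(\alpha)|^2\le d_N(h)^2$.
Let $\varepsilon=(1-c^2)(1-|\alpha|^2)$, and define a Hermitian
quadratic form on $\cM$ by
\[
  Q(h)=\sum_{j=-N}^Nd_j(h)^2-\varepsilon\,|h(\alpha)|^2 .
\]
For $\psi$ as above, the choice of $\varepsilon$ and~\eqref{eq:cycle}
give
\begin{equation}\label{eq:Q}
  Q(h)\ \ge\ \sum_{j=-N}^{N-1}d_j(h)^2+c^2d_N(h)^2
  \ \ge\ \sum_{j=-N}^Nd_j(\psi h)^2\ =\ Q(\psi h).
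\end{equation}
The value $Q(h)$ depends only on the class of $h$ in
$\mathcal H=\cM/\cK_N$, a space which is finite dimensional
by~\eqref{eq:ends}.  By the first inequality in~\eqref{eq:Q},
$Q^{1/2}$ is a Hilbert space norm on $\mathcal H$.  Let $\pi(f)$ be
multiplication by $f\in\cA$ on this Hilbert space.  Then $\pi$ is a
unital representation, and \eqref{eq:Q} says that it is contractive on
$\cI$.

Now let $f\in\cA$ with $\|f\|_\infty<1$, and put $a=f(\alpha)$.  The
function $\psi=(f-a)(1-\bar af)^{-1}$ is in the unit ball of $\cI$, so
$Y=\pi(\psi)$ is a contraction.  So is $\pi(f)=(Y+a)(1+\bar aY)^{-1}$,
since
\[
  \|(1+\bar aY)v\|^2-\|(Y+a)v\|^2=(1-|a|^2)(\|v\|^2-\|Yv\|^2)\ge0,
  \qquad v\in\mathcal H .
\]
Thus $\pi$ is contractive.

Finally, $\pi^{(2)}(\Phi)$ sends $e_1\oplus e_2$ to
$e_1\Phi\oplus e_2\Phi$.  Each of $e_1,e_2,e_1\Phi,e_2\Phi$ is a unit
vector of $L^2_2$ lying in $\cL=\cK^\perp$, so every $d_j$ equals $1$
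on it.  Hence $Q(e_i)=2N+1-\varepsilon$ and $Q(e_i\Phi)=2N+1$, and
\[
  \|\pi^{(2)}(\Phi)\|^2\ge\frac{2N+1}{2N+1-\varepsilon}>1
  =\|\Phi\|_\infty^2 .\qedhere
\]
\end{proof}

\begin{corollary}
For every Blaschke product $B$ with $N\ge2$ zeros and every
$2\le n\le N$, rational dilation fails on $X=\gamma_n(\overline\D)$.
In particular, it fails on $\mathcal N_B\subseteq\overline\D{}^2$ and
on $\mathcal V_B\subseteq\overline\D{}^N$.
\end{corollary}

\begin{proof}
Let $\cA$ be generated by the components of $\gamma_n$, let $\pi$ be
the representation just constructed, and put $T_j=\pi(z^{j-1}B)$ for
$1\le j\le n$.  By~\eqref{eq:ends}, the module $\mathcal H$ is a
subquotient of $H^2_2/\theta H^2_2$, where $\theta=z^2B^N\eta$.  So the
joint eigenvalues of $T$ are among the values of $\gamma_n$ at the
zeros of $\theta$, and these lie in $X$.  If $r$ is rational and its
denominator has no zero on $X$, then $r\circ\gamma_n\in\cA$ by
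Lemma~\ref{lem:alg}(ii), and $r(T)=\pi(r\circ\gamma_n)$.  Thus $X$ is a
spectral set for $T$.

On the other hand, $\Phi$ is a uniform limit of functions
$F\circ\gamma_n$ with $F$ a $2\times2$ matrix polynomial.  One of these
satisfies $\|F(T)\|>\sup_X\|F\|$, which rules out a normal dilation
with spectrum in $X$.
\end{proof}

\section{Conclusion}

Any $\eta$ with the properties stated in Lemma~\ref{lem:eta} can be
used, and sometimes one is easy to name.  Take $B=z^N$ and
$\cA=\cA_B^0$, the case singled out as open for $N\ge3$ in~\cite{DU}.
Here $\HA$ is spanned by the $z^m$ with $m$ in the additive semigroup
$S$ generated by $0$, $N$ and $N+1$.  With $\ell=N^2-N-1$, it is
classical that an integer $m$ is in $S$ exactly when $\ell-m$ is not.
So $\eta=z^\ell$ satisfies~\eqref{eq:eta}.  It has the remaining
property too, since $0$ is the only $m\in S$ for which neither $m-N$
nor $m-N-1$ is in $S$.  On the cusp $y^N=x^{N+1}$, the matrix
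von~Neumann inequality thus fails for
\[
  \frac1{\sqrt2}\begin{pmatrix}x&y^{N-1}\\ y&-x^N\end{pmatrix}.
\]

The constant $c$ was obtained by compactness, and we have not tried to
minimize the dimension of $\mathcal H$.  For the Neil algebra there is
a fully explicit example on $\C^4$, of Parrott's form~\cite{Par}.  With
$t=\sqrt3/2$ and $f=f_0+f_2z^2+f_3z^3+\cdots$, let
\[
  \pi(f)=\begin{pmatrix}f_0I_2&L(f)\\0&f_0I_2\end{pmatrix},\qquad
  L(f)=\begin{pmatrix}f_2&tf_3\\ tf_3&0\end{pmatrix}.
\]
If $f_0=0$ and $\|f\|_\infty\le1$, the Schwarz--Pick lemma gives
$|f_3|\le1-|f_2|^2$.  As $(1-s)(1+s)^2\le32/27$ on $[0,1]$, this
implies $|f_2|+t^2|f_3|^2\le1$, which is equivalent to $\|L(f)\|\le1$.
So $\pi$ is contractive by the M\"obius argument above.  Yet for $\Phi$
as in~\eqref{eq:Phi} with $B=z^2$ and $\eta=z$, the matrix
$\pi^{(2)}(\Phi)$ has the submatrix
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&t\\t&0\end{smallmatrix}\right)$,
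of norm $3/(2\sqrt2)>1$.  It would be interesting to know whether four
dimensions suffice for all of the algebras in Theorem~\ref{thm:main}.

\end{document}
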